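\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oK}{\overline{K}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
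\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Tate periods and periods of $t$-motives]{On the algebraic independence of Tate periods over the field of all periods of $t$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Function field arithmetic has two kinds of periods: those of Drinfeld modules and $t$-motives, and the multiplicative periods of Tate curves and totally degenerate abelian varieties. We prove that there is no algebraic relation between the two kinds. More precisely, multiplicatively independent multiplicative periods are algebraically independent over the field generated by the periods of all $t$-motives. No assumption is made on the Galois groups or the Galois representations of the $t$-motives.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Periods and nomes of elliptic curves}
An elliptic curve over $\overline{\mathbb{Q}}$ can be uniformized additively, as $\CC/(\ZZ\omega_1+\ZZ\omega_2)$, or multiplicatively, as $\CC^\times/\mathfrak{q}^{\ZZ}$. The transcendence of the nome $\mathfrak{q}$ was conjectured by Mahler and proved by Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{BDGP96}. Nesterenko \cite{Nes96} then showed that $\mathfrak{q}$ is algebraically independent of a normalized period and quasi-period of the same curve. In particular, $e^\pi$ is transcendental over $\mathbb{Q}(\pi,\Gamma(1/4))$.

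One expects much more, namely that $\mathfrak{q}$ is transcendental over the field generated by \emph{all} periods in the sense of Kontsevich and Zagier \cite{KZ01}. This is out of reach in characteristic zero. The purpose of this paper is to settle the corresponding question over function fields, for abelian varieties of any dimension and for the parameters of their algebraic points (Theorem \ref{T:A}).

\subsection{Multiplicative periods in positive characteristic}
Let $\FF_q$ be a finite field of characteristic $p$. Put $K:=\FF_q(\theta)$ and $K_\infty:=\FF_q(\!(1/\theta)\!)$, and let $\CC_\infty$ be a completed algebraic closure of $K_\infty$. Inside $\CC_\infty$, we write $\oK$ and $\Ks$ for the algebraic and separable closures of $K$, and $\KK$ for the separable closure of $K_\infty$.

A rigid analytically trivial dual $t$-motive over $\oK$ has a period matrix $\Psi(\theta)$ (see \S2.2). We let
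\[
\cP\subset\CC_\infty
\]
be the field generated over $\oK$ by the entries of all these matrices. It contains the Carlitz period $\widetilde{\pi}$, the geometric Gamma values at rational arguments \cite{ABP04}, and the periods, quasi-periods and logarithms of algebraic points of all Drinfeld modules over $\oK$ \cite{CP12}. By the theorem of Papanikolas \cite{Pap08}, the algebraic relations inside $\cP$ are governed by $t$-motivic Galois groups.

Now let $A$ be an abelian variety over $\oK$ which is totally degenerate over $\CC_\infty$, so that there is a rigid analytic uniformization
\[
A(\CC_\infty)\cong(\CC_\infty^\times)^g/\Lambda .
\]
A \emph{multiplicative period} is a coordinate of a vector $\mathbf{u}\in(\CC_\infty^\times)^g$ whose image lies in $A(\oK)$, for some such $A$. Examples are the Tate period $\mathfrak{q}_E$ of an elliptic curve $E/\oK$ with $|j(E)|_\infty>1$, the Tate parameters of the points of $E(\oK)$, and the periods of Jacobians of Drinfeld modular curves \cite{GR96}.

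Voloch \cite{Vol96} proved that $\mathfrak{q}_E$ and the parameters of points of infinite order are transcendental over $K$. For $\mathfrak{q}_E$, proofs by automata were given in \cite{Tha96,AT99}. Our main result replaces $K$ by $\cP$.

\begin{theorem}\label{T:A}
Let $u_1,\dots,u_n$ be multiplicative periods. If they are multiplicatively independent, then they are algebraically independent over $\cP$.
\end{theorem}

In particular, no Tate period is algebraic over the field of periods of $t$-motives.

\subsection{Periods modulo $p^n$-th powers}
Consider the group
\[
\cU:=\bigcap_{n\geq1}(\Ks)^\times\cdot(\KK^\times)^{p^n}
\]
of elements which are algebraic modulo $p^n$-th powers for every $n$. We show in \S3, following Voloch's idea, that every multiplicative period has a $p$-power power in $\cU$. The group $\cU$ also contains $a^y$ for every $1$-unit $a\in\Ks$ and every $y\in\ZZ_p$. The heart of the paper is the following result, proved in \S4 as Theorem \ref{T:B2}.

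\begin{theorem}\label{T:B}
Elements of $\cU$ lying in distinct classes modulo $(\Ks)^\times$ are linearly independent over $\cP$.
\end{theorem}

\begin{remark}
Our proof uses hyperderivatives with respect to $\theta$, whose study for periods goes back to Denis and Brownawell (see \cite{BD00}). The closest earlier results are due to Maurischat \cite{Mau22} for the Carlitz module, Namoijam \cite{Nam25} for Drinfeld modules, and Maurischat and Namoijam \cite{MN26} for $t$-modules with open Galois image. They show that in these cases the hyperderivatives of periods are as independent as possible. This fails for general $t$-motives, already because the derivative of $\widetilde{\pi}^p$ vanishes. Their theorems are not used here.
\end{remark}

Let us describe the argument. The Galois groups of the prolongations of a $t$-motive form a pro-algebraic group $\Gamma$, whose coordinate ring carries hyperderivatives in $t$. This is in the spirit of the parametrized Galois theory of Hardouin and Singer \cite{HS08}. A transcendental period lying in $\cU$ would give a non-trivial finite dimensional quotient of $\Gamma$ compatible with the hyperderivatives. Although $\Gamma$ is unknown in general, we can exclude such quotients. The structure theory of algebraic groups reduces the problem to linear representations and additive characters. Both correspond to meromorphic solutions of Frobenius difference equations, and we rule them out by looking at poles and slopes.

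We record some consequences. Let $J(x)=x^{-1}+744+\cdots\in\FF_p(\!(x)\!)$ be the elliptic modular invariant.

\begin{theorem}\label{T:C}
Let $u_1,\dots,u_n$ be multiplicatively independent multiplicative periods.
\begin{enumerate}
\item If $M$ is a rigid analytically trivial dual $t$-motive with period matrix $\Psi(\theta)$ and Galois group $\Gamma_M$, then
\[
\trdeg_{\oK}\oK(\Psi(\theta),u_1,\dots,u_n)=\dim\Gamma_M+n .
\]
\item If $\phi$ is a Drinfeld $\FF_q[t]$-module over $\oK$ and $\xi\in\oK(u_1,\dots,u_n)\setminus\oK$, then $\exp_\phi(\xi)$ is transcendental over $K$.
\item If $\xi\in\CC_\infty$ is algebraic over $\cP$ and $0<|\xi|_\infty<1$, then $J(\xi)$ is transcendental over $K$.
\item The $u_i$ are algebraically independent over the field generated over $\oK$ by all CM values of meromorphic arithmetic Drinfeld modular forms of non-zero weight and any rank, in the sense of \cite{CG25}.
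\end{enumerate}
\end{theorem}

The paper is organized as follows. Section 2 contains background on hyperderivatives, dual $t$-motives and prolongations. In \S3 we study multiplicative periods by Kummer theory. In \S4 we analyze the group $\Gamma$ and prove the three theorems.

\section{Preliminaries and Background}
We use \cite{Mil17} for standard facts on algebraic groups. We also use that a commutative Hopf algebra over a field is faithfully flat over any Hopf subalgebra, and that Hopf subalgebras of a finitely generated one are finitely generated \cite{Tak72}.

\subsection{Hyperderivatives}
A \emph{$D$-ring} is a commutative ring with additive maps $\partial^{(i)}$, $i\geq0$, such that $\partial^{(0)}=\mathrm{id}$, $\partial^{(i)}\partial^{(j)}=\binom{i+j}{i}\partial^{(i+j)}$, and
\[
\cD(x):=\sum_{i\geq0}\partial^{(i)}(x)\eps^i
\]
is a ring homomorphism. A \emph{$D$-module} is defined in the same way, with $\cD(xv)=\cD(x)\cD(v)$. These structures extend uniquely to localizations and separable algebraic field extensions, and they pass to tensor products \cite{MvdP03}. A map commuting with all $\partial^{(i)}$ is \emph{horizontal}, and $x$ is a \emph{constant} if $\cD(x)=x$.

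Functions of $t$ carry the operators given by $\cD f=f(t+\eps)$. The fields $\Ks\subset\KK$ carry those given by $\cD(\theta)=\theta+\eps$, which are continuous on each finite extension of $K_\infty$ in $\KK$. The constants of $\KK$ form the field $\bigcap_n\KK^{p^n}=\overline{\FF}_q$. Since $\theta\notin\KK^p$, the fields $\oK$ and $\KK$ are linearly disjoint over $\Ks$.

For $u\in\KK^\times$ put
\[
\ell(u):=\cD(u)/u\in1+\eps\KK[\![\eps]\!].
\]
This is a homomorphism with kernel $\overline{\FF}_q^\times$, and $\ell(w^{p^n})\equiv1\bmod\eps^{p^n}$. Hence
\begin{equation}\label{E:ell}
\ell(\cU)\subset1+\eps\Ks[\![\eps]\!].
\end{equation}

The first lemma is Cartier descent (cf. \cite[\S5]{MvdP03}).

\begin{lemma}\label{L:Cartier}
Let $F_0$ be a field of characteristic $p$, and let $V$ be a finite dimensional subspace of a $D$-module over $F_0(t)$. If $V$ is stable under $\partial^{(i)}$ for $0<i<p^n$, then it has a basis annihilated by these operators.
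\end{lemma}

\begin{proof}
The ring $\bigoplus_{i<p^n}F_0(t)\partial^{(i)}$ is the endomorphism ring of $F_0(t)$ over $F_0(t^{p^n})$. Each of its modules is therefore a direct sum of copies of $F_0(t)$.
\end{proof}

For a subspace $V$ of a $D$-module over a $D$-field $F$, put
\[
V^\sharp:=\{v\in V\mid\partial^{(i)}v\in V\text{ for all }i\}.
\]
This is the largest $D$-submodule contained in $V$.

\begin{lemma}\label{L:sharp}
If $F'/F$ is an extension of $D$-fields, then $(F'\otimes_FV)^\sharp=F'\otimes_FV^\sharp$.
\end{lemma}

\begin{proof}
Let $V_j$ be the set of $v$ with $\partial^{(i)}v\in V$ for all $i\leq j$. By the Leibniz rule, $\partial^{(j)}$ taken modulo $V$ is $F$-linear on $V_{j-1}$, with kernel $V_j$. Induction gives $(F'\otimes V)_j=F'\otimes V_j$. Now intersect over $j$.
\end{proof}

\subsection{Dual $t$-motives and their periods}
Put $\bk:=\FF_q(t)$. Let $\TT$ be the Tate algebra of the closed unit disk over $\CC_\infty$, and $\LL$ its fraction field. For a Laurent series $f=\sum c_it^i$, write $f^{(n)}:=\sum c_i^{q^n}t^i$. The elements of $\LL$ fixed by twisting form $\bk$ \cite[Lem.~3.3.2]{Pap08}. By a \emph{meromorphic function} we mean a quotient of two entire functions on $\CC_\infty$.

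A rigid analytically trivial dual $t$-motive over $\oK$ gives a pair
\begin{equation}\label{E:pair}
\begin{gathered}
\Phi\in\Mat_r(\oK[t]),\qquad\Psi\in\GL_r(\TT),\\
\Psi^{(-1)}=\Phi\Psi,\qquad\det\Phi=c(t-\theta)^s,
\end{gathered}
\end{equation}
with $c\in\oK^\times$ and $s\geq0$. The entries of $\Psi$ are entire, with coefficients in a finite extension of $K_\infty$ \cite[Prop.~3.1.3]{ABP04}. The function $\det\Psi$ has no zero in the closed unit disk, so the difference equation shows that it vanishes only at the points $\theta^{q^j}$, $j\geq1$, each time to order $s$. In particular $\Psi(\theta)$ is invertible.

We use nothing about $t$-motives beyond \eqref{E:pair}, and we take $\cP$ to be generated by the entries of $\Psi(\theta)$ for all such pairs. Since pairs can be added in block diagonal form, every finite subset of $\cP$ lies in a single field $\oK(\Psi(\theta))$.

Our transcendence input is the criterion of Anderson, Brownawell and Papanikolas.

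\begin{theorem}[{\cite[Thm.~3.1.1, Prop.~3.1.3]{ABP04}}]\label{T:ABP}
Let $\Phi$ be as in \eqref{E:pair}, and let $\psi$ be a column vector over $\TT$ with $\psi^{(-1)}=\Phi\psi$. If $\rho$ is a row vector over $\oK$ with $\rho\psi(\theta)=0$, then there is a row vector $Q$ over $\oK[t]$ with $Q(\theta)=\rho$ and $Q\psi=0$.
\end{theorem}

Fix a pair as in \eqref{E:pair}. Choose $e\geq0$ such that $B:=\Phi^{(e+1)}$ has entries in $\Ks[t]$, and put $Y:=\Psi^{(e)}$. Then
\begin{equation}\label{E:Y}
Y=BY^{(1)},\qquad\Psi=\Phi^{(1)}\cdots\Phi^{(e)}Y,
\end{equation}
and $\Phi^{(j)}(\theta)$ is invertible for $j\geq1$. Thus $\oK(Y(\theta))=\oK(\Psi(\theta))$. The Taylor coefficients of $Y$ at $t=0$ successively solve \'etale equations of the form $x-B(0)x^{(1)}=b$. So they lie in $\Ks$, and hence in a finite separable extension of $K_\infty$.

\subsection{Prolongations and their Galois groups}
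Multiplication by $\Phi(t+\eps)$ and $\Psi(t+\eps)$ modulo $\eps^{n+1}$ gives block triangular matrices which again satisfy \eqref{E:pair}. This is the $n$-th \emph{prolongation}, introduced by Maurischat \cite{Mau18}. Put
\[
\Sigma_n:=\oK(t)[Y,\partial^{(1)}Y,\dots,\partial^{(n)}Y,1/\det Y],\qquad\Sigma:=\bigcup_n\Sigma_n ,
\]
where adjoining a matrix means adjoining its entries. By \eqref{E:Y}, one gets the same rings from $\Psi$. The ring $\Sigma$ is stable under twisting and under the $\partial^{(i)}$. We note two properties:
\begin{itemize}
\item[(a)] Each element of $\Sigma$ is meromorphic, with poles of bounded order.
\item[(b)] $\Sigma\cap\CC_\infty(t)=\oK(t)$.
\end{itemize}
The first holds because the zeros of $\det Y$ have bounded order, and the second because $\Sigma\subset\oK(\!(t)\!)$.

For $f\in\Sigma$, write $f_1:=f\otimes1$ and $f_2:=1\otimes f$ in the $D$-ring $\Sigma\otimes_{\oK(t)}\Sigma$, and similarly for matrices. Then $f_1=f_2$ if and only if $f\in\oK(t)$. Put $X:=Y_1^{-1}Y_2$ and
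\[
H_n:=\bk[X,\partial^{(1)}X,\dots,\partial^{(n)}X,1/\det X],\qquad H:=\bigcup_nH_n .
\]
The elements of $H$ are fixed by twisting.

We apply Papanikolas' theory \cite[\S\S4.2--4.3]{Pap08} to each prolongation. It says that $\Gamma_n:=\Spec H_n$ is a smooth algebraic group over $\bk$, that $\Spec\Sigma_n$ is a torsor under $\Gamma_n$ over $\oK(t)$, and that $\oK(t)$ is algebraically closed in $\Frac\Sigma_n$. The last fact makes the torsor, and hence $\Gamma_n$, geometrically connected. In the limit, $H$ is a geometrically integral Hopf algebra, and multiplication gives an isomorphism
\begin{equation}\label{E:torsor}
\Sigma\otimes_{\bk}H\xrightarrow{\ \sim\ }\Sigma\otimes_{\oK(t)}\Sigma .
\end{equation}
The group law of $\Gamma:=\Spec H$ is multiplication of the matrices $\cD(X)$. Therefore $H$ is a $D$-ring whose comultiplication $\Delta$, counit and antipode are horizontal.

Finally, faithfully flat descent along $\oK(t)\to\Sigma$ gives the following.
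\begin{itemize}
\item[(c)] If $Z\in\GL_m(H)$ is the matrix of a representation of $\Gamma$, then $Z=W_1^{-1}W_2$ for some $W\in\GL_m(\Sigma)$, and $W(W^{(1)})^{-1}\in\GL_m(\oK(t))$.
\item[(d)] If $a\in H$ is \emph{additive}, that is $\Delta a=a\otimes1+1\otimes a$, then $a=f_2-f_1$ for some $f\in\Sigma$, and $f^{(1)}-f\in\oK(t)$.
\end{itemize}
Indeed, $Z$ and $a$ are cocycles. The final assertions hold because $Z$ and $a$ are fixed by twisting.

\section{Multiplicative periods}
In this section we place multiplicative periods in $\cU$ and determine which of their monomials are algebraic. The idea of reading them off modulo $p^n$-th powers from $p^n$-division points, and then letting the Galois group act, is due to Voloch \cite{Vol96}.

\subsection{Kummer classes}
Let $A$ be a totally degenerate abelian variety defined over $\Ks$. Its uniformization is defined over a finite separable extension of $K_\infty$, and is surjective on points over every finite extension of that field (see \cite[Ch.~6]{FvdP04}). Hence a vector $\mathbf{u}$ whose image $x$ lies in $A(\Ks)$ belongs to $(\KK^\times)^g$. Let $\Xi\cong\ZZ^g$ be the character group of $\GG_m^g$.

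\begin{proposition}\label{P:Kummer}
For every $\chi\in\Xi$ we have $\chi(\mathbf{u})\in\cU$. If $\chi(\mathbf{u})\in\Ks$, then $\chi(\mathbf{u})$ is a root of unity.
\end{proposition}

\begin{proof}
Let $\mathrm{F}:A\to A^{(p^n)}$ and $\mathrm{V}:A^{(p^n)}\to A$ be the iterated Frobenius and Verschiebung. Analytically $A^{(p^n)}=\GG_m^g/\Lambda^{p^n}$, the map $\mathrm{F}$ is induced by the $p^n$-th power, and $\mathrm{V}$ is the natural projection. So $\mathrm{V}$ is \'etale, $A$ is ordinary, and $\Ker\mathrm{F}$ is of multiplicative type. The character group of $\Ker\mathrm{F}$ over $\Ks$ is the same as over $\KK$, namely $\Xi/p^n\Xi$.

Put $\Lambda':=\Lambda\oplus\ZZ$. For $(\lambda,m)\in\Lambda'$, let $y\in A^{(p^n)}(\KK)$ be the class of $\lambda\mathbf{u}^m$. Since $\mathrm{V}y=mx$ and $\mathrm{V}$ is \'etale, $y$ is defined over $\Ks$. The fiber $\mathrm{F}^{-1}(y)$ is a torsor under $\Ker\mathrm{F}$. Pushing it out by $\chi$ gives a class in
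\[
H^1_{\mathrm{fppf}}(\Ks,\mu_{p^n})=(\Ks)^\times/((\Ks)^\times)^{p^n}.
\]
Over $\KK$ this fiber is the scheme of $p^n$-th roots of $\lambda\mathbf{u}^m$, so the class becomes that of $\chi(\lambda\mathbf{u}^m)$. As $n$ is arbitrary, $\chi(\lambda\mathbf{u}^m)\in\cU$. This proves the first assertion.

Suppose that $w:=\chi(\mathbf{u})\in\Ks$. Let $L\subset\Ks$ be a finite extension of $K$ over which $A$, $x$ and $w$ are defined. The map $(\lambda,m)\mapsto(y,m)$ identifies $\Lambda'/p^n\Lambda'$ with
\[
\{(y,m)\in A^{(p^n)}(\Ks)\times\ZZ\mid\mathrm{V}y=mx\}\big/\ZZ\cdot(\mathrm{F}x,p^n).
\]
Thus $\Gal(\Ks/L)$ acts on $\Lambda'\otimes\ZZ_p$, which is an extension of the trivial module $\ZZ_p$ by the \'etale $p$-adic Tate module of $A$. By Cartier duality, $\Xi\otimes\ZZ_p$ is the \'etale $p$-adic Tate module of the dual abelian variety. The construction of the classes above is Galois equivariant, and so is $\ell$ on $(\Ks)^\times$. In the limit we obtain a Galois equivariant map of $\ZZ_p$-modules
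\begin{gather*}
\Xi\otimes\Lambda'\otimes\ZZ_p\longrightarrow1+\eps\Ks[\![\eps]\!],\\
\chi'\otimes(\lambda,m)\longmapsto\ell(\chi'(\lambda\mathbf{u}^m)).
\end{gather*}

Let $\sigma$ be a Frobenius element at a place of $L$ where $A$ has good ordinary reduction, with residue field of order $Q$. Its eigenvalues on the two Tate modules are algebraic numbers of complex absolute value $Q^{1/2}$. Its eigenvalues on $\Xi\otimes\Lambda'\otimes\ZZ_p$ therefore have absolute value $Q^{1/2}$ or $Q$. So its characteristic polynomial $h$ on this module satisfies $h(1)\neq0$. Since $\sigma$ fixes $\ell(w)$, we get $\ell(w)^{h(1)}=1$. The $\ZZ_p$-module $1+\eps\Ks[\![\eps]\!]$ is torsion free, so $\ell(w)=1$ and $w\in\overline{\FF}_q^\times$.
\end{proof}

\section{Galois groups of prolongations and algebraic independence}
We keep the notation of \S2.2 and \S2.3. We first show that $\Gamma$ has no non-trivial finite dimensional quotient compatible with hyperderivatives. We then transfer this property to periods.

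\subsection{Quotients stable under hyperderivatives}
We begin with linear representations.

\begin{lemma}\label{L:linear}
Let $V$ be a finite dimensional representation of $\Gamma$ over $\bk$. Suppose that $V$ has a $D$-module structure for which the coaction $V\to V\otimes_{\bk}H$ is horizontal. Then $\Gamma$ acts trivially on $V$.
\end{lemma}

\begin{proof}
Let $Z\in\GL_m(H)$ be the matrix of $V$ in some basis. Take $W$ as in (c), and write $W=CW^{(1)}$ with $C\in\GL_m(\oK(t))$. We must show that $W$ has entries in $\oK(t)$.

Fix $n\geq1$. By Lemma \ref{L:Cartier} applied to $V$, there is $T\in\GL_m(\bk)$ such that $T^{-1}ZT$ is annihilated by $\partial^{(i)}$ for $0<i<p^n$. Apply these operators to
\[
(WT)_2=(WT)_1\cdot T^{-1}ZT .
\]
We find that $\partial^{(i)}(WT)\cdot(WT)^{-1}$ has entries in $\oK(t)$. Lemma \ref{L:Cartier}, now applied to the $\oK(t)$-span of the rows of $WT$, gives $U\in\GL_m(\oK(t))$ such that
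\begin{equation}\label{E:descent}
UWT\text{ is a meromorphic function of }t^{p^n}.
\end{equation}
Consequently
\begin{equation}\label{E:descent2}
UC(U^{(1)})^{-1}\in\GL_m(\oK(t^{p^n})).
\end{equation}

By (a), we can take $p^n$ larger than the order of every pole of $W$ and $W^{-1}$. The poles of $UWT$ and its inverse have order divisible by $p^n$, by \eqref{E:descent}. So $W$ and $W^{-1}$ have no pole at any point where $U$ and $T$ are regular and invertible. Hence they have finitely many poles. The rational row vectors $v$ for which $vW$ has no pole thus form a $\CC_\infty[t]$-lattice. Let the rows of $U_0\in\GL_m(\CC_\infty(t))$ be a basis of it. Then $U_0W$ is regular and invertible at every point, and so
\[
C_0:=U_0C(U_0^{(1)})^{-1}\in\GL_m(\CC_\infty[t]).
\]

Consider the bijective semilinear map $\tau:v\mapsto C_0v^{(1)}$ on $\CC_\infty(\!(1/t)\!)^m$. We use the Dieudonn\'e--Manin classification \cite[App.~B]{Lau96}. The slopes of such a map lie in $\frac{1}{m!}\ZZ$, they are multiplied by $p^n$ under the substitution $t\mapsto t^{p^n}$, and they all vanish exactly when there is a basis of fixed vectors. By \eqref{E:descent2}, the slopes of $\tau$ lie in $\frac{p^n}{m!}\ZZ$ for every $n$. So they vanish.

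Let $\mathcal{L}$ be the $\CC_\infty[\![1/t]\!]$-span of a basis of fixed vectors. The space $\CC_\infty[t]^m\cap t^N\mathcal{L}$ is finite dimensional over $\CC_\infty$, and $\tau$ acts bijectively on it. By Lang's theorem it is spanned by fixed vectors. For large $N$ it contains the standard basis. Hence there is $W_0\in\GL_m(\CC_\infty(t))$ with $W_0=C_0W_0^{(1)}$. The matrix $W_0^{-1}U_0W$ over $\LL$ is fixed by twisting, so it has entries in $\bk$. Thus $W$ has entries in $\CC_\infty(t)$, and (b) finishes the proof.
\end{proof}

Next we treat additive characters.

\begin{lemma}\label{L:additive}
Let $a\in H$ be additive. If the elements $\partial^{(i)}a$, $i\geq0$, generate a field of finite transcendence degree over $\bk$, then $a=0$.
\end{lemma}

\begin{proof}
Let $d$ be this transcendence degree, and write $a=f_2-f_1$ as in (d). Suppose first that $f$ has infinitely many poles. By (a), infinitely many of them have the same order $\nu\geq1$. Choose distinct powers $i_0,\dots,i_d$ of $p$, all larger than $\nu$.

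The elements $\partial^{(i_j)}a$ are additive, because $\Delta$ is horizontal. They define a homomorphism $\Gamma\to\GG_a^{d+1}$ whose image is a proper closed subgroup. The quotient by this subgroup is a non-trivial unipotent group, so it has a non-zero homomorphism to $\GG_a$. This gives a relation $\sum_{j,l}c_{jl}(\partial^{(i_j)}a)^{p^l}=0$, with finitely many $c_{jl}\in\bk$ which are not all zero. Equivalently,
\begin{equation}\label{E:additive}
\sum_{j,l}c_{jl}(\partial^{(i_j)}f)^{p^l}\in\oK(t).
\end{equation}
By Lucas' theorem, $\binom{-\nu}{i_j}=\pm\binom{\nu-1+i_j}{i_j}$ is non-zero modulo $p$. So, at a pole of $f$ of order $\nu$, the function $(\partial^{(i_j)}f)^{p^l}$ has a pole of order exactly $p^l(\nu+i_j)$. These integers are pairwise distinct, since the $\nu+i_j$ are distinct and have the same $p$-adic valuation. Hence the sum in \eqref{E:additive} has infinitely many poles, which is absurd.

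Therefore $f$ is the sum of a rational function and an entire function $h$. By (d), $h^{(1)}-h$ is rational, hence a polynomial. So almost all coefficients of $h$ lie in $\FF_q$. As they tend to $0$, the function $h$ is a polynomial. By (b), $f\in\oK(t)$, and $a=0$.
\end{proof}

The passage from these two cases to arbitrary groups uses the conjugation action on infinitesimal neighborhoods of the identity, a device familiar from the theory of algebraic $D$-groups \cite{Bui92}.

\begin{proposition}\label{P:noquotient}
For every $n\geq0$ we have $H_n^\sharp=\bk$.
\end{proposition}

\begin{proof}
Clearly $H':=H_n^\sharp$ is a subalgebra stable under the antipode. The space $\Delta(H')$ is stable under the $\partial^{(i)}$ and lies in $H_n\otimes H_n$. Lemma \ref{L:sharp}, applied with $F'=\Frac H$ on either side, shows that
\[
\Delta(H')\subset(H\otimes H')\cap(H'\otimes H)=H'\otimes H'.
\]
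So $H'$ is a Hopf subalgebra of $H_n$, and $G:=\Spec H'$ is a smooth connected algebraic group which is a quotient of $\Gamma$.

Let $\mathfrak{m}\subset H'$ be the augmentation ideal. Its powers are stable under the $\partial^{(i)}$. Conjugation makes $H'/\mathfrak{m}^N$ a finite dimensional representation of $G$. Its coaction is horizontal, being built from the Hopf operations. By Lemma \ref{L:linear}, this representation is trivial for every $N$. Since $\bigcap_N\mathfrak{m}^N=0$, the group $G$ is commutative.

By Lemma \ref{L:additive}, $G$ has no non-zero homomorphism to $\GG_a$, and hence no non-trivial unipotent quotient. A commutative affine algebraic group is an extension of a unipotent group by a group of multiplicative type. Therefore $G$ is a torus.

Let $\chi$ be a character of $G$ over $\bk^{\mathrm{sep}}$. If $\cD(\chi)/\chi-1$ were non-zero, its lowest non-zero coefficient would be additive, which is impossible on a torus. So $\cD(\chi)=\chi$. The span of the Galois orbit of $\chi$ thus descends to a finite dimensional subrepresentation of $H'$ which is stable under the $\partial^{(i)}$. Lemma \ref{L:linear} gives $\chi=1$. Hence $G$ is trivial.
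\end{proof}

The embedding $\bk\to\KK$, $t\mapsto\theta$, is horizontal. So $H_{\KK}:=\KK\otimes_{\bk}H$ is an integral $D$-ring.

\begin{proposition}\label{P:constants}
Every constant of $\Frac H_{\KK}$ lies in $\KK$.
\end{proposition}

\begin{proof}
In this proof, unadorned tensor products are over $\KK$. Let $f=a/b$ be a constant, with $a,b\in\KK\otimes_{\bk}H_n$. Regard
\[
\delta:=a(g\gamma g')\,b(gg')-a(gg')\,b(g\gamma g')
\]
as a function of $(g,\gamma,g')\in\Gamma_{\KK}^3$. Let $I\subset H_{\KK}$ be the smallest ideal with $\delta\in H_{\KK}\otimes I\otimes H_{\KK}$, and let $N\subset\Gamma_{\KK}$ be the closed subscheme that it defines.

Let $S$ be a $\KK$-algebra and $\gamma\in\Gamma(S)$. By flatness, $b(gg')$ is not a zero divisor in $H_{\KK}\otimes S\otimes H_{\KK}$. Neither is $b(g\gamma g')$, its image under the automorphism $g\mapsto g\gamma$. So $\gamma\in N(S)$ if and only if $f(g\gamma g')=f(gg')$ in the total ring of fractions. Translating $g$ and $g'$, we see that $N$ is a normal subgroup. It contains the kernel of $\Gamma_{\KK}\to(\Gamma_n)_{\KK}$.

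We claim that $I=I^\sharp$. Let $F$ be the function field of the variables $(g,g')$. In $F\otimes H_{\KK}$, put
\[
\alpha:=a(g\gamma g'),\qquad\beta:=b(g\gamma g'),\qquad\delta':=\alpha-f(gg')\beta .
\]
Then $I$ is also the smallest ideal with $\delta'\in F\otimes I$. Since $f$ is a constant and the group law is horizontal, $f(gg')$ is a constant and $\beta\,\cD(\alpha)=\alpha\,\cD(\beta)$. Hence
\[
\beta\,\cD(\delta')=\delta'\,\cD(\beta).
\]
As $\beta$ is not a zero divisor modulo $F\otimes I$, we get $\delta'\in(F\otimes I)^\sharp$. By Lemma \ref{L:sharp}, this space is $F\otimes I^\sharp$. Since $I^\sharp$ is an ideal, the claim follows from the minimality of $I$.

The coordinate ring of the affine group $\Gamma_{\KK}/N$ is
\[
\{h\in H_{\KK}\mid\Delta h-h\otimes1\in H_{\KK}\otimes I\}.
\]
It is contained in $\KK\otimes_{\bk}H_n$, and by the claim it is stable under the $\partial^{(i)}$. By Lemma \ref{L:sharp} and Proposition \ref{P:noquotient}, it equals $\KK$. So $N=\Gamma_{\KK}$ and $\delta=0$. Setting $g'=1$ and changing variables, we get $a\otimes b=b\otimes a$. Hence $f\in\KK$.
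\end{proof}

\subsection{Specialization at $t=\theta$}
Put $P:=Y(\theta)\in\GL_r(\KK)$, and consider the $D$-subring
\[
R:=\Ks[P,\partial^{(1)}P,\partial^{(2)}P,\dots,1/\det P]\subset\KK .
\]
Here the hyperderivatives are taken with respect to $\theta$. The first step of the next proof, which compares them with hyperderivatives in $t$, is of the same nature as results of Namoijam and Papanikolas \cite{NP24}.

\begin{proposition}\label{P:special}
There is a horizontal isomorphism of $\KK$-algebras
\[
\KK\otimes_{\Ks}R\xrightarrow{\ \sim\ }H_{\KK},\qquad1\otimes P\longmapsto PX .
\]
\end{proposition}

\begin{proof}
Write $Y=B_nY^{(n)}$ with $B_n:=BB^{(1)}\cdots B^{(n-1)}$. The coefficients of $Y^{(n)}$ are $q^n$-th powers in a finite separable extension of $K_\infty$. By continuity, $\cD(Y^{(n)}(\theta))\equiv Y^{(n)}(\theta+\eps)$ modulo $\eps^{q^n}$. Hence
\[
\cD(P)\equiv\cD(B_n(\theta))\,B_n(\theta+\eps)^{-1}\,Y(\theta+\eps)\pmod{\eps^{q^n}}.
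\]
As $n$ is arbitrary, we obtain
\begin{equation}\label{E:compare}
\cD(P)=E(\eps)\,Y(\theta+\eps)\quad\text{for some }E(\eps)\in\GL_r(\Ks[\![\eps]\!]).
\end{equation}
So $R$ is also generated over $\Ks$ by the coefficients of $Y(\theta+\eps)$ and $1/\det P$.

Let $O$ be the localization of $\oK[t]$ at $(t-\theta)$. It contains $\bk$. Let $\Sigma^\circ$ be the $O$-algebra generated by the coefficients of $Y(t+\eps)$ and $1/\det Y$. By \eqref{E:Y}, one gets the same ring from $\Psi$. Evaluation at $t=\theta$ maps $\Sigma^\circ$ onto the ring $\oK R$, which is $\oK\otimes_{\Ks}R$ by linear disjointness.

The kernel of this map is $(t-\theta)\Sigma^\circ$. Indeed, up to a unit, an element of the kernel has the form $Q_0\psi$. Here $Q_0$ is a row vector over $\oK[t]$, and $\psi$ lists, with repetitions, the monomials of bounded degree in the entries of a prolongation of $\Psi$. The vector $\psi$ satisfies a difference equation whose matrix is a direct sum of Kronecker powers of the corresponding prolongation of $\Phi$. Theorem \ref{T:ABP} gives $Q$ with $Q(\theta)=Q_0(\theta)$ and $Q\psi=0$. Then $Q_0\psi=(Q_0-Q)\psi$ lies in $(t-\theta)\Sigma^\circ$.

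Since $\Sigma^\circ$ is flat over $O$ and $\cD(Y)_2=\cD(Y)_1\cD(X)$, the isomorphism \eqref{E:torsor} restricts to
\[
\Sigma^\circ\otimes_O\Sigma^\circ\cong\Sigma^\circ\otimes_{\bk}H .
\]
Extend scalars along the evaluation $\Sigma^\circ\to\CC_\infty$ in the left factor. This gives an isomorphism
\[
\CC_\infty\otimes_{\Ks}R\cong\CC_\infty\otimes_{\bk}H,\qquad1\otimes Y(\theta+\eps)\longmapsto Y(\theta+\eps)\,\cD(X).
\]
Because $Y(\theta+\eps)\in\GL_r(\KK[\![\eps]\!])$, it carries $\KK\otimes_{\Ks}R$ onto $H_{\KK}$. By \eqref{E:compare}, it sends $1\otimes\cD(P)$ to $\cD(P)\cD(X)=\cD(PX)$. Thus it sends $1\otimes\partial^{(i)}P$ to $\partial^{(i)}(PX)$ for every $i$. The composition rule for the $\partial^{(i)}$ now shows that it is horizontal on a set of generators, and hence horizontal.
\end{proof}

We can now prove Theorem \ref{T:B}. The second half of the proof is Kolchin's classical argument for exponentials \cite{Kol68}.

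\begin{theorem}\label{T:B2}
If $u_1,\dots,u_m\in\cU$ lie in distinct classes modulo $(\Ks)^\times$, then they are linearly independent over $\cP$.
\end{theorem}

\begin{proof}
It suffices to prove independence over $\oK(\Psi(\theta))$ for each pair \eqref{E:pair}. This field lies in the compositum of $\oK$ and $F:=\Frac R$. Since $\oK$ and $\KK$ are linearly disjoint over $\Ks$, it is enough to prove independence over $F$.

We first show that
\begin{equation}\label{E:intersection}
\cU\cap F=(\Ks)^\times .
\end{equation}
Let $u\in\cU\cap F$. By \eqref{E:ell}, $\ell(u)$ has coefficients in $\Ks$. Hence $u^{-1}\otimes u$ is a constant of $\KK\otimes_{\Ks}F$. By Proposition \ref{P:special}, this ring embeds horizontally in $\Frac H_{\KK}$. Proposition \ref{P:constants} then gives $u^{-1}\otimes u\in\KK\otimes1$, which forces $u\in\Ks$.

Suppose now that the $u_j$ are linearly dependent over $F$. After discarding some of them, we have a relation $\sum_{j=1}^mc_ju_j=0$ of minimal length, with $c_j\in F^\times$ and $m\geq2$. Put $w_j:=c_ju_j$. Then $\ell(w_j)\in F[\![\eps]\!]$, and applying $\cD$ gives
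\[
\sum_{j=2}^m\big(\ell(w_j)-\ell(w_1)\big)w_j=0 .
\]
The coefficient of each power of $\eps$ is a shorter relation over $F$. So $\ell(w_2)=\ell(w_1)$, that is, $w_2/w_1\in\overline{\FF}_q^\times$. Hence $u_2/u_1\in\cU\cap F$, which contradicts \eqref{E:intersection}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Taking a product of abelian varieties, we may assume that $u_1,\dots,u_n$ are coordinates of a single vector $\mathbf{u}$ with image $x\in A(\oK)$. A power of the Frobenius automorphism of $\CC_\infty$ replaces each $u_i$ by $u_i^{p^l}$, which affects neither the hypothesis nor the conclusion. So we may assume that $A$ and $x$ are defined over $\Ks$.

By Proposition \ref{P:Kummer}, every monomial in the $u_i$ lies in $\cU$. A quotient of two distinct monomials is not a root of unity, so by the same proposition it is not in $\Ks$. By Theorem \ref{T:B2}, the monomials are linearly independent over $\cP$.
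\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Part (1) follows from Theorem \ref{T:A} and the equality $\trdeg_{\oK}\oK(\Psi(\theta))=\dim\Gamma_M$ of \cite[Thm.~1.1.7]{Pap08}.

For (2), suppose that $\exp_\phi(\xi)\in\oK$. Then $\xi\in\cP$, by the construction in \cite[\S4]{CP12} of a pair \eqref{E:pair} from a logarithm of an algebraic point. On the other hand, Theorem \ref{T:A} gives $\cP\cap\oK(u_1,\dots,u_n)=\oK$. This is a contradiction.

For (3), suppose that $J(\xi)\in\oK$. Then $\xi$ is the Tate period of an elliptic curve over $\oK$. It is not a root of unity, so it is transcendental over $\cP$ by Theorem \ref{T:A}. This contradicts the hypothesis on $\xi$.

For (4), Chen and Gezmi\c{s} \cite[Thm.~1.2.1]{CG25} show that a CM value of such a form of weight $k$ is an algebraic multiple of $(\lambda/\widetilde{\pi})^k$, where $\lambda$ is a period of a Drinfeld module over $\oK$. All these values therefore lie in $\cP$, and Theorem \ref{T:A} applies.
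\end{proof}

\end{document}
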